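\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{K-partitions with prescribed entropy and innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be an ergodic automorphism with entropy $h(T)$. An
increasing $\sigma$-algebra is {\it extremal} if its translates
generate and its tail is the Pinsker algebra; it has {\it innovation
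$p$} if each step adds one independent symbol of law $p$. Rokhlin
and Sinai asked which conditional entropies extremal
$\sigma$-algebras can have, and Lindenstrauss, Peres and Schlag
answered this for Bernoulli shifts.

We prove that, for a non-trivial probability vector $p$, an extremal
$\sigma$-algebra with innovation $p$ exists if and only if $H(p)\le
h(T)$. So every value in $(0,h(T)]$ occurs for every ergodic $T$,
and every K-automorphism with entropy at least $\log 2$, finite or
infinite, is the natural extension of an exact uniformly two-to-one
endomorphism.
\end{abstract}

\maketitle

\section{Introduction}

In this paper an {\it automorphism} is an invertible measure
preserving map $T$ of a Lebesgue probability space $(X,\cB,\mu)$,
and $\sigma$-algebras are identified modulo null sets. We write
$h(T)\in[0,+\infty]$ for the entropy of $T$ and $\Pi(T)$ for its
Pinsker algebra. A {\it probability vector} $p$ has finitely or
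countably many entries, all positive, and $H(p)\in[0,+\infty]$ is its
Shannon entropy. For a sub-$\sigma$-algebra $\cF$ we put
$\cF_n=T^{-n}\cF$, and $\cF_{-\infty}=\bigcap_n\cF_n$ is its {\it
tail}. By $\langle\,\cdot\,\rangle$ we denote the $\sigma$-algebra
generated by a family of random variables.

\begin{defn}
Let $T$ be an automorphism and $\cF\subseteq\cB$ a
sub-$\sigma$-algebra. Then $\cF$
\begin{enumerate}
\item is {\it exhaustive} if $\cF_0\subseteq\cF_1$ and
$\bigvee_n\cF_n=\cB$;

\item is {\it extremal} if it is exhaustive and
$\cF_{-\infty}=\Pi(T)$;

\item has {\it innovation $p$} if $\cF_1=\cF_0\vee\langle P_1\rangle$
for a random variable $P_1$ which has law $p$ and is independent of
$\cF_0$.
\end{enumerate}
\end{defn}

An automorphism with trivial Pinsker algebra is a {\it
K-automorphism}, and its extremal $\sigma$-algebras, viewed as
measurable partitions, are its {\it K-partitions}. The classical
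literature has $T^{-1}$ in place of $T$ in this definition, which
makes no difference to our statements.

Rokhlin and Sinai \cite{RS} proved that every automorphism has an
extremal $\sigma$-algebra with $H(\cF_1|\cF_0)=h(T)$. The
conditional entropy $H(\cF_1|\cF_0)$ never exceeds $h(T)$, but it is
not determined by $T$. The following question goes back to them (see
\cite{LPS}).

\begin{ques}\label{q1}
Let $T$ be a K-automorphism and $0<t<h(T)$. Does $T$ have a
K-partition with conditional entropy $t$?
\end{ques}

Lindenstrauss, Peres and Schlag \cite{LPS} gave an affirmative
answer for Bernoulli shifts, by proving a strong regularity property
of almost all Bernoulli convolutions. We know of no published answer
for general K-automorphisms.

If $\cF$ has innovation $p$, then $H(\cF_1|\cF_0)=H(p)$ and the
translates of $P_1$ are independent, so $T$ has the Bernoulli shift
with law $p$ as a factor. By Sinai's theorem \cite{Si} an ergodic
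$T$ has this factor whenever $H(p)\le h(T)$. So one can ask for a
common strengthening of the theorem of Sinai and the theorem of
Rokhlin and Sinai, in which all the conditional measures are
prescribed and not just their mean entropy.

\begin{ques}\label{q2}
Let $T$ be ergodic. For which $p$ does $T$ have an extremal
$\sigma$-algebra with innovation $p$?
\end{ques}

For K-automorphisms this asks which of them are natural extensions
of exact endomorphisms whose preimages have conditional
probabilities $p$. Such endomorphisms have been studied for their
own sake, see for example Hoffman and Rudolph \cite{HR}. The skew
products of Meilijson \cite{Me} provide examples with $H(p)<h(T)$,
but only for automorphisms of a special form.

We show that entropy is the only obstruction: if $T$ is ergodic and
$H(p)>0$, then $T$ has an extremal $\sigma$-algebra with innovation
$p$ if and only if $H(p)\le h(T)$ (Theorem \ref{main}). This settles
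Question \ref{q2}, and with it Question \ref{q1}, for all ergodic
automorphisms of finite or infinite entropy. In particular, every
non-trivial K-automorphism is the natural extension of an exact
two-to-one endomorphism, and the two preimages can be made equally
likely precisely when $h(T)\ge\log2$.

The proof starts from Austin's weak Pinsker theorem \cite{Au}, which
splits $T$ into a Bernoulli shift and a system of small entropy. We
point out that, for finite entropy, Question \ref{q1} alone can also
be answered by combining that theorem with \cite{LPS}: take the
product of a K-partition of the Bernoulli factor and a K-partition
of the small factor. This does not reach Question \ref{q2}, because
such a product carries all the conditional measures of the small
factor, over which one has no control. What is new here is that an
{\it arbitrary} process can be made to contribute nothing to the
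innovation (Theorem \ref{product}). Its future is stored in one real
number, which is revealed in advance and is then repeatedly rotated
by angles depending on the innovations. The results of \cite{LPS}
are not used.

Storing a future in a real number is the idea of arithmetic coding,
which appears in ergodic theory in the generalized baker's
transformations of Bose \cite{Bo}. In the case $H(p)=h(T)$ we also
write the innovations into that number. This is the stack form of
arithmetic coding \cite{Du,TBB}, and it is close in spirit to
Meshalkin's isomorphism \cite{Mes}.

\medskip

Section 2 collects the known theorems that we need and sets up the
coding. In section 3 we construct a family of exhaustive
$\sigma$-algebras with innovation $p$ in a direct product, and in
section 4 we show that a random member of the family has the
smallest possible tail. Section 5 deals with the case
$H(p)=h(T)<+\infty$. The two questions are answered in section 6.

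\section{Preliminary}

A {\it process} is a stationary sequence $R=(R_n)_{n\in\Z}$ with
values in a finite or countable set. Its {\it shift} is the
automorphism $\sigma$ of its path space with $(\sigma R)_n=R_{n+1}$.
We write $R_{\le n}=(R_k)_{k\le n}$,
$$h(R)=H(R_1|R_{\le0})\quad\text{and}\quad
\cT_R=\bigcap_{n\in\Z}\langle R_{\le n}\rangle .$$
The fractional part of a real number $x$ is $\{x\}$.

\subsection{Tails and splittings}\

The following facts are due to Pinsker, Rokhlin and Sinai
\cite{RS}; proofs are in \cite{R}.

\begin{thm}\label{classical}
Let $T$ be an automorphism.
\begin{enumerate}
\item If $\cF$ is exhaustive, then $\cF_{-\infty}\supseteq\Pi(T)$ and
$H(\cF_1|\cF_0)\le h(T)$.

\item If $Q$ is a process with finitely many values, then $\cT_Q$ is
the Pinsker algebra of its shift.
\end{enumerate}
\end{thm}

We also use three deeper theorems. By Austin \cite{Au}, for each
$\ep>0$ every ergodic automorphism is isomorphic to the direct
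product of a Bernoulli shift and an automorphism of entropy less
than $\ep$. By Krieger \cite{Kr}, an ergodic automorphism of finite
entropy has a finite generator. By Ornstein \cite{O1,O2} (see
\cite{Sm} for countable alphabets), Bernoulli shifts with the same
entropy, finite or infinite, are isomorphic. Together they give the
next statement.

\begin{thm}\label{split}
Let $T$ be ergodic and $0<\ep<h(T)$. Then there is an ergodic
process $Q$ with finitely many values and $h(Q)<\ep$ which has the
following property. If $B$ is any i.i.d. process independent of $Q$
with $H(B_0)=h(T)-h(Q)$, then $T$ is isomorphic to the shift of
$(B,Q)$.
\end{thm}

\begin{lem}\label{tail}
If $B$ is i.i.d. and independent of a process $Q$, then
$\cT_{(B,Q)}=\cT_Q$.
\end{lem}
\begin{proof}
Let $f$ and $f'$ be bounded functions of $B$ and of $Q$,
respectively. Then
$$\E(ff'|B_{\le n},Q_{\le n})=\E(f|B_{\le n})\,\E(f'|Q_{\le n}).$$
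As $n\to-\infty$ this tends to $\E(f)\E(f'|\cT_Q)$, by the zero-one
law. Such products span a dense subspace of $L^2$.
\end{proof}

\subsection{Arithmetic coding of a process}\

Let $R$ be a process with values in $A\subseteq\N$. Let $m$ be the
law of $R_{\le0}$ on the space $A^-$ of left infinite sequences, and
let $g(\cdot|u)$, $u\in A^-$, be a Borel version of the conditional
law of $R_1$ given $R_{\le0}=u$. Write $ua$ for the sequence
obtained by appending $a$ to $u$, and put
$$l(a|u)=\sum_{a'<a}g(a'|u),\qquad
I(a|u)=[\,l(a|u),\ l(a|u)+g(a|u)\,).$$
For each $u$ these intervals partition $[0,1)$. On
$Y=A^-\times[0,1)$, with the measure $\nu=m\times\mathrm{Leb}$,
define
$$D(u,x)=\left(ua,\ \frac{x-l(a|u)}{g(a|u)}\right)\quad\text{if }
x\in I(a|u).$$
For $t\in[0,1)$ let $D_t(u,x)=D(u,\{x+t\})$.

\begin{lem}\label{coding}
Let $t\in[0,1)$.
\begin{enumerate}
\item Fix $u$, let $x$ be uniform on $[0,1)$ and write
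$D_t(u,x)=(ua,x')$. Then $a$ has law $g(\cdot|u)$, and $x'$ is
uniform and independent of $a$.

\item $D_t$ is an automorphism of $(Y,\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because $\{x+t\}$ is uniform. If $u$ has law $m$, then so
does $ua$ by stationarity, so (1) shows that $D_t$ preserves $\nu$.
Its inverse is $(ua,x')\mapsto(u,\{l(a|u)+g(a|u)x'-t\})$, which is
defined almost everywhere.
\end{proof}

\section{Rotations do not change the direct product}

In this section and the next, $R$ is an ergodic process with
$h(R)\in(0,+\infty]$ and law $\kappa$ on $A^\Z$, and $p$ is a
probability vector with $H(p)>0$, indexed by a set $C\subseteq\N$
containing $1$. Thus $0<p_1<1$. Let $\Omega=C^\Z$ carry the measure
$p^\Z$. We construct exhaustive $\sigma$-algebras with innovation
$p$ for the shift on $(\Omega\times A^\Z,p^\Z\times\kappa)$.

\medskip

Call a measurable function $\theta:\Omega\to[0,1)$ {\it admissible}
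if it depends only on $\omega_{\le0}$ and vanishes when
$\omega_0\ne1$. Fix such a function, put
$\theta_n=\theta(\sigma^n\omega)$, and define an automorphism of
$(\Omega\times Y,p^\Z\times\nu)$ by
$$S(\omega,y)=(\sigma\omega,D_{\theta_1}y).$$
Write $S^n(\omega,y)=(\sigma^n\omega,y_n)$ and $y_n=(u_n,x_n)$, so
that
\begin{equation}\label{recursion}
y_n=D_{\theta_n}y_{n-1}\quad\text{for each }n\in\Z.
\end{equation}
Let $R_n$ denote the last symbol of $u_n$; then $u_n=R_{\le n}$. By
Lemma \ref{coding} (2), conditionally on $\omega$ each $y_n$ has law
$\nu$. Therefore, conditionally on $\omega$, the sequence $(R_n)$
has law $\kappa$ and each $x_n$ is uniform. So
$$\Phi(\omega,y)=(\omega,(R_n)_{n\in\Z})$$
is a factor map from $S$ onto the shift on
$(\Omega\times A^\Z,p^\Z\times\kappa)$. Finally put
$$\cG_n=\langle\omega_{\le n},y_n\rangle=S^{-n}\cG_0 .$$

\begin{lem}\label{innovation}
$\cG_0$ is exhaustive for $S$ and has innovation $p$. Moreover,
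$\cG_{-\infty}\supseteq\cT_R$.
\end{lem}
\begin{proof}
The angle $\theta_1$ is a function of $\omega_{\le1}$ and
$D_{\theta_1}$ is invertible. Hence
$\cG_1=\langle\omega_{\le1},y_0\rangle=\cG_0\vee\langle\omega_1\rangle$,
and $\omega_1$ is independent of $\cG_0$. Likewise
$\cG_n=\langle\omega_{\le n},y_0\rangle$ for $n\ge0$, and these
$\sigma$-algebras generate. The last assertion holds because
$R_{\le n}=u_n$ is $\cG_n$-measurable.
\end{proof}

The number $x_0$ could a priori contain information which never
appears in $(\omega,R)$. The next result shows that it does not.

\begin{prop}\label{iso}
For every admissible $\theta$ the map $\Phi$ is an isomorphism.
\end{prop}
\begin{proof}
As $u_0=R_{\le0}$, it suffices to prove that $x_0$ is a measurable
function of $(\omega,R)$. Put $q_n=g(R_n|u_{n-1})$ and
$l_n=l(R_n|u_{n-1})$. By \eqref{recursion},
$$x_{n-1}=\varphi_n(x_n),\quad\text{where }
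\varphi_n(z)=\{l_n+q_nz-\theta_n\},$$
and the map $\varphi_n$ is determined by $(\omega,R)$.

Fix $0<\gamma<h(R)$ and let $L\in\N$. Let $N=N(\omega)$ be the least
integer $N\ge L$ such that $\omega_n\neq1$ for $N-L<n\le N$. It is
finite almost surely, and $\theta_n=0$ for these $n$. Define
$$z_N=0,\qquad z_{n-1}=\varphi_n(z_n)\quad(1\le n\le N).$$
Then $z_0$ is a function of $(\omega,R)$. Put
$s_k=q_Nq_{N-1}\cdots q_{N-k+1}$ and $s_0=1$, and consider the event
on which
\begin{equation}\label{good}
s_k\le e^{-\gamma k}\quad\text{and}\quad
e^{-\gamma k}<x_{N-k}\qquad\text{for all }k\ge L.
\end{equation}
Conditionally on $\omega$ the time $N$ is fixed, and $(-\log q_n)$
is a non-negative ergodic sequence with mean $h(R)$ whose law does
not depend on $\omega$. By the ergodic theorem the first condition
in \eqref{good} holds with probability tending to $1$ as
$L\to+\infty$. The second fails with probability at most
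$\sum_{k\ge L}e^{-\gamma k}$, since each $x_n$ is conditionally
uniform.

We claim that on the event \eqref{good}
\begin{equation}\label{track}
z_{N-k}=x_{N-k}-s_kx_N\quad\text{for }0\le k\le N.
\end{equation}
This is clear for $k=0$. Assume it for $k-1$ and put $n=N-k+1$. If
$k\le L$ then $\theta_n=0$, so $\varphi_n(z)=l_n+q_nz$ on the whole
of $[0,1)$, and \eqref{track} follows. If $k>L$, then
$$z_{n-1}\equiv x_{n-1}+q_n(z_n-x_n)=x_{N-k}-s_kx_N\pmod 1.$$
The right hand side lies in $(0,1)$ by \eqref{good}, so it equals
$z_{n-1}$. This proves the claim.

Taking $k=N$ we get $|z_0-x_0|\le s_N\le e^{-\gamma L}$ with
probability tending to $1$. Thus $x_0$ is a limit in probability of
functions of $(\omega,R)$.
\end{proof}

\begin{rem}
Proposition \ref{iso} says nothing about the tail. If $\theta=0$,
then $\cG_n=\langle\omega_{\le n},R\rangle$, and the tail contains
the whole process $R$.
\end{rem}

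\section{Random rotations give the smallest tail}

In this section we choose $\theta$ so that $\cG_{-\infty}=\cT_R$. We
attach an independent random angle to each finite word. In a long
time interval some word is used exactly once, and averaging over its
angle erases what was known in advance about the future of $R$.

\medskip

Let $\omega\in\Omega$ and $t\in\Z$ with $\omega_t=1$. Let $r\ge0$ be
the number of consecutive symbols different from $1$ immediately
before time $t$, which is finite almost surely. The {\it label} of
$\omega$ at time $t$ is the word
$$w_t(\omega)=(\omega_{t-r^2-r},\dots,\omega_{t-1},\omega_t).$$
If $\omega_t\neq1$ there is no label at time $t$. Given a family
$\alpha=(\alpha_w)$ of numbers in $[0,1)$, indexed by the countable
set of finite words over $C$, define
$$\theta^\alpha(\omega)=\begin{cases}
\alpha_{w_0(\omega)}&\text{if }\omega_0=1,\\
0&\text{otherwise.}\end{cases}$$
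This function is admissible. By Proposition \ref{iso} we may regard
the corresponding $\sigma$-algebras $\cG^\alpha_n$ as living on the
space $\Omega\times A^\Z$, which does not depend on $\alpha$. We let
$\alpha$ be random, with independent uniform coordinates.

For $n\in\N$, an {\it $n$-pair} is a random pair $(\omega,\omega')$
of points of $\Omega$, each of law $p^\Z$, which agree at all times
$t\le-2n$ and are conditionally independent given these common
coordinates. Let $\Gamma_n$ be the event that there is
$\tau\in(-2n,-n]$ such that $\omega_\tau=1$ and the word
$w_\tau(\omega)$ is
\begin{itemize}
\item not the label of $\omega$ at any time in $(-2n,0]$ other than
$\tau$, and
\item not the label of $\omega'$ at any time in $(-2n,0]$.
\end{itemize}

\begin{lem}\label{unique}
There is a sequence of integers $n\to+\infty$ along which
$\Pb(\Gamma_n)\to1$.
\end{lem}
\begin{proof}
For $r\ge1$ put
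$$\ell=r^2+r+1,\qquad k=\lceil r(1-p_1)^{-r}\rceil,\qquad n=k\ell .$$
Cut $(-2n,-n]$ into $k$ blocks of length $\ell$. With probability
$p_1^2(1-p_1)^r$ a given block of $\omega$ ends with a $1$, then $r$
symbols different from $1$, then a $1$. In that case the block
itself is the label at its last position. These events are
independent, so the probability that none occurs is at most
$e^{-p_1^2r}$.

Let $\rho=\max_cp_c<1$. Two words of length $\ell$ at different
positions of $\omega$ coincide with probability at most
$\rho^\ell$. Indeed, reveal the symbols from left to right; each
symbol of the later word must equal a symbol which is already known.
A block of $\omega$ inside $(-2n,-n]$ is independent of $\omega'$,
so it too coincides with a given word of length $\ell$ of $\omega'$
with probability at most $\rho^\ell$. Hence
$$\Pb(\Gamma_n^c)\le e^{-p_1^2r}+4nk\rho^\ell .$$
This tends to $0$ as $r\to+\infty$, because $\log(nk)=O(r)$ and
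$\ell>r^2$.
\end{proof}

\begin{prop}\label{random}
For almost every $\alpha$ one has $\cG^\alpha_{-\infty}=\cT_R$.
\end{prop}
\begin{proof}
Let $U\subseteq\Omega$ and $V\subseteq A^\Z$ be cylinders depending
on the coordinates in $[-k,0]$, and let
$f(\omega,R)=1_U(\omega)1_V(R)$. Put
$$v_j=\E(1_V|R_{\le-j}),\qquad v_\infty=\E(1_V|\cT_R).$$
Then $\E(f|\cT_R)=p^\Z(U)v_\infty$. By the martingale theorem,
$$\ep_n=\sup_{j>n}\|v_j-v_\infty\|_1\to0 .$$

Let $n>k$. Take $\alpha$, an $n$-pair $(\omega,\omega')$ and a point
$y$ of law $\nu$, these three being independent. Starting from
$y_{-2n}=y'_{-2n}=y$, run the recursion \eqref{recursion} up to time
$0$ twice: once with the angles $\theta^\alpha(\sigma^t\omega)$ and
once with the angles $\theta^\alpha(\sigma^t\omega')$. Let
$R_{\le0}$ and $R'_{\le0}$ be the two resulting sequences of
symbols, and write $f=f(\omega,R)$ and $f'=f(\omega',R')$.

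For fixed $\alpha$ the two runs are copies of the system which are
conditionally independent given $(\omega_{\le-2n},y_{-2n})$. So
\begin{equation}\label{second}
\E(ff')=\int\|\E(f|\cG^\alpha_{-2n})\|_2^2\,d\alpha .
\end{equation}
Conditionally on $(\alpha,\omega,\omega')$, each of $R_{\le0}$ and
$R'_{\le0}$ has law $m$. Moreover $v_\infty(R)=v_\infty(R')$ almost
surely, since $v_\infty$ is a function of the symbols up to time
$-2n$. We write $v_\infty$ for this common value.

Fix $(\omega,\omega')\in\Gamma_n$, let $\tau$ be the least time as
in the definition of $\Gamma_n$, and put $w=w_\tau(\omega)$.
Condition in addition on $y$ and on all the $\alpha_{w'}$ with
$w'\ne w$. This determines the whole second run, the point
$y_{\tau-1}$ of the first run, and the angles of the first run at
the times in $(\tau,0]$. The number $\{x_{\tau-1}+\alpha_w\}$ is
still uniform. By repeated use of Lemma \ref{coding} (1), the
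symbols $R_\tau,\dots,R_0$ then have the conditional law of the
process $R$ given the past $u_{\tau-1}$. As $\tau<-k$, the
conditional expectation of $1_V(R)$ is $v_{1-\tau}(R)$. Therefore on
$\Gamma_n$
\begin{align*}
\E(ff'|\omega,\omega')
&=1_U(\omega)\,\E(v_{1-\tau}(R)f'|\omega,\omega')\\
&\le1_U(\omega)\,\E(v_\infty f'|\omega,\omega')+\ep_n .
\end{align*}
Integrating over $(\omega,\omega')$ we obtain
$$\E(ff')\le\E(1_U(\omega)v_\infty f')+\ep_n+\Pb(\Gamma_n^c).$$
The variable $1_U(\omega)$ is independent of $(\alpha,\omega',y)$,
and $\omega'$ is independent of $R'$. Hence
$$\E(1_U(\omega)v_\infty f')=p^\Z(U)^2\,\E(v_\infty1_V)
=\|\E(f|\cT_R)\|_2^2 .$$
Now let $n\to+\infty$ along the sequence of Lemma \ref{unique}. By
\eqref{second} and the martingale theorem,
$$\int\|\E(f|\cG^\alpha_{-\infty})\|_2^2\,d\alpha\le
\|\E(f|\cT_R)\|_2^2 .$$
Since $\cG^\alpha_{-\infty}\supseteq\cT_R$ for every $\alpha$, it
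follows that $\E(f|\cG^\alpha_{-\infty})=\E(f|\cT_R)$ for almost
every $\alpha$.

There are countably many functions $f$, so for almost every $\alpha$
this holds for all of them. Both $\sigma$-algebras are shift
invariant, so it also holds for their translates, which span a dense
subspace of $L^2$. This proves the proposition.
\end{proof}

Lemma \ref{innovation} and Propositions \ref{iso} and \ref{random}
give the main result of these two sections.

\begin{thm}\label{product}
Let $R$ be an ergodic process with $h(R)>0$, and let $p$ be a
probability vector with $H(p)>0$. Then the direct product of the
Bernoulli shift with law $p$ and the shift of $R$ has an exhaustive
$\sigma$-algebra with innovation $p$ whose tail is $\cT_R$.
\end{thm}

\section{Innovations of full entropy}

If $H(p)=h(T)<+\infty$, then in general $T$ has no direct factor
which is Bernoulli with law $p$, and Theorem \ref{product} does not
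apply. In this section we instead write each innovation into the
number $x$ before reading off the next symbol. On average the two
operations balance, so the contraction used in Proposition \ref{iso}
is lost. We recover it from rare symbols which carry a great deal of
information.

\medskip

Let $R$ be an ergodic process, with $Y,\nu,D$ as in section 2, and
let $p$ be a probability vector indexed by $C\subseteq\N$. Put
$b_c=\sum_{c'<c}p_{c'}$ and $J_c=[b_c,b_c+p_c)$. The map
$(c,x)\mapsto b_c+p_cx$ is an isomorphism from
$(C\times[0,1),p\times\mathrm{Leb})$ onto $([0,1),\mathrm{Leb})$.
Hence
$$S(P_1P_2P_3\cdots,(u,x))=(P_2P_3\cdots,\ D(u,b_{P_1}+p_{P_1}x))$$
is an automorphism of $(C^\N\times Y,p^\N\times\nu)$. For $n\in\Z$
write the image of a point under $S^n$ as
$(P_{n+1}P_{n+2}\cdots,y_n)$, where $y_n=(u_n,x_n)$, and let $R_n$
be the last symbol of $u_n$.

The point $y_n$ and the pair $(P_n,y_{n-1})$ determine each other,
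and $P_n$ is independent of $y_{n-1}$. So $\langle y_0\rangle$ is
exhaustive with innovation $p$. Each $y_n$ has law $\nu$; thus
$(R_n)$ has the law of the given process and each $x_n$ is uniform.
With $q_n=g(R_n|u_{n-1})$ and $l_n=l(R_n|u_{n-1})$ we have
\begin{equation}\label{balance}
b_{P_n}+p_{P_n}x_{n-1}=l_n+q_nx_n .
\end{equation}
For $z\in[0,1)$ define
$$\psi_n(z)=\frac{l_n+q_nz-b_c}{p_c}\quad\text{if }l_n+q_nz\in J_c .$$
Then $\psi_n$ is determined by $R$, and $x_{n-1}=\psi_n(x_n)$. Let
$$\Delta=\lim_{N\to+\infty}
\operatorname{diam}\big(\psi_1\circ\cdots\circ\psi_N([0,1))\big).$$
The sets in this formula decrease with $N$ and contain $x_0$. The
compositions are right continuous, so the diameters can be computed
on rational points, and $\Delta$ is a measurable function of $R$.

\begin{lem}\label{sync}
If $\Pb(\Delta=0)>0$, then $S$ is isomorphic to the shift of $R$.
\end{lem}
\begin{proof}
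On $\{\Delta=0\}$ we have
$x_0=\lim_N\psi_1\circ\cdots\circ\psi_N(0)$, which is a function of
$R$. As $R$ is ergodic, almost surely there is a least $n\ge0$ with
$\Delta(\sigma^nR)=0$. Then $R$ determines $x_n$, and hence
$x_0=\psi_1\circ\cdots\circ\psi_n(x_n)$. By stationarity $R$
determines every $x_n$, and by \eqref{balance} it determines every
$P_n$. So $R$ generates.
\end{proof}

\begin{thm}\label{full}
Let $Q$ be an ergodic process with finitely many values, and let $p$
be a probability vector with $h(Q)<H(p)<+\infty$. Then there is an
i.i.d. process $B$, independent of $Q$ and with
$H(B_0)=H(p)-h(Q)$, such that the shift of $(B,Q)$ has an exhaustive
$\sigma$-algebra with innovation $p$.
\end{thm}
\begin{proof}
Put $\ep_j=2^{-j}(H(p)-h(Q))$ for $j\ge1$. We shall take
$B=(B^1,B^2,\dots)$, where the $B^j$ are i.i.d. processes,
independent of each other and of $Q$, with $H(B^j_0)=\ep_j$. The
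variable $B^j_0$ equals $0$ with probability $1-\pi_j$, and equals
each of $1,\dots,K_j$ with probability $\pi_j/K_j$. For every large
$K_j$ there is a unique $\pi_j\in(0,\frac12)$ which gives the
entropy $\ep_j$, that is,
$$H(\pi_j,1-\pi_j)+\pi_j\log K_j=\ep_j .$$
Put $M_j=\log K_j$ and $L_j=\lfloor M_j/(8\ep_j)\rfloor$. As
$K_j\to+\infty$ we have $\pi_j\to0$, hence $\pi_jM_j\to\ep_j$ and
$\pi_jL_j\to\frac18$.

We choose the $K_j$ inductively. Let $\beta^i_k$ be minus the
logarithm of the probability of the value taken by $B^i_k$, and let
$\iota_k$ be minus the logarithm of the conditional probability of
the value taken by $Q_k$, given $Q_{\le k-1}$. Once
$K_1,\dots,K_{j-1}$ are chosen, the sequence
$$\xi^j_k=\iota_k+\sum_{i<j}\beta^i_k$$
is stationary and ergodic, with mean
$h(Q)+\sum_{i<j}\ep_i=H(p)-2\ep_j$. If $(P_k)$ is i.i.d. with law
$p$, then $-\log p_{P_k}$ has mean $H(p)$. Take $K_j$ so large that
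the following hold.
\begin{enumerate}
\item[(a)] $\pi_j\le2^{-j}$, $M_j\ge j$ and
$2L_je^{-M_j/2}\le\frac1{100}$.

\item[(b)] With probability at least $\frac19$ there is
$1\le N\le L_j$ with $B^j_N\ne0$.

\item[(c)] With probability at least $\frac{99}{100}$, for all
$0\le n<N\le L_j$,
$$\sum_{k=n+1}^N\xi^j_k\ge(N-n)(H(p)-2\ep_j)-\frac{M_j}8 .$$

\item[(d)] With probability at least $\frac{99}{100}$, for all
$0\le n<N\le L_j$,
$$\sum_{k=n+1}^N-\log p_{P_k}\le(N-n)H(p)+\frac{M_j}8 .$$
\end{enumerate}
Here (b) is possible because $1-e^{-1/8}>\frac19$, while (c) and (d)
are possible by the ergodic theorem, because $M_j/8\ge\ep_jL_j$.
Since $\sum_j\pi_j<+\infty$, the variable $B_0$ takes countably many
values, and $H(B_0)=\sum_j\ep_j=H(p)-h(Q)$.

Apply the construction of this section to the ergodic process
$R=(B,Q)$. In the system $S$ the sequence $(P_k)$ is i.i.d. with law
$p$ and $(R_k)$ has the prescribed law, so (b), (c) and (d) hold
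there. Let $E_j$ be the event that the events in (b), (c) and (d)
occur and that
\begin{equation}\label{inside}
e^{-M_j/2}<x_n<1-e^{-M_j/2}\quad\text{for }0\le n<L_j .
\end{equation}
By (a) and the uniformity of $x_n$,
$\Pb(E_j)\ge\frac19-\frac3{100}>\frac1{20}$.

Suppose that $E_j$ occurs, and take $N$ as in (b). We have
$\beta^j_N\ge M_j$ and
$$-\log q_k=\iota_k+\sum_i\beta^i_k\ge\xi^j_k+\beta^j_k .$$
Thus for $0\le n<N$ the product $s_n=\prod_{k=n+1}^Nq_k/p_{P_k}$
satisfies
\begin{equation}\label{slope}
\log s_n\le-M_j+2\ep_jL_j+\frac{M_j}4\le-\frac{M_j}2 .
\end{equation}
Put $s_N=1$. Let $z_N\in[0,1)$ be arbitrary and let
$z_{n-1}=\psi_n(z_n)$ for $1\le n\le N$. We claim that
$z_n=x_n+s_n(z_N-x_N)$ for $0\le n\le N$. If this holds for some
$n\ge1$, then by \eqref{balance}
$$l_n+q_nz_n=b_{P_n}+p_{P_n}\big(x_{n-1}+s_{n-1}(z_N-x_N)\big).$$
The number in the large brackets lies in $(0,1)$ by \eqref{inside}
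and \eqref{slope}. So $l_n+q_nz_n\in J_{P_n}$ and that number is
$z_{n-1}$, which proves the claim.

Therefore $\Delta\le e^{-M_j/2}$ on $E_j$. It follows that
$\Delta=0$ on $\limsup_jE_j$, an event of probability at least
$\frac1{20}$. By Lemma \ref{sync} the shift of $(B,Q)$ is isomorphic
to $S$, which has an exhaustive $\sigma$-algebra with innovation
$p$.
\end{proof}

\begin{rem}
Lemma \ref{sync} fails without some hypothesis. If $R$ is itself
i.i.d. with law $p$, then $R_n=P_n$ and $x_n=x_0$ for all $n$, so
$x_0$ is independent of $R$.
\end{rem}

\section{Entropy is the only obstruction}

We can now answer Questions \ref{q1} and \ref{q2}.

\begin{thm}\label{main}
Let $T$ be an ergodic automorphism and $p$ a probability vector with
$H(p)>0$. Then $T$ has an extremal $\sigma$-algebra with innovation
$p$ if and only if $H(p)\le h(T)$.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{classical} (1). Assume
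that it holds. We distinguish two cases.

\medskip

\noindent{\bf Case 1.} $H(p)<h(T)$ or $h(T)=+\infty$.

Take $Q$ from Theorem \ref{split}, with $h(Q)<h(T)-H(p)$ if $h(T)$
is finite. Choose a probability vector $p'$ with $H(p')>0$ and
$$H(p)+H(p')=h(T)-h(Q),$$
taking $H(p')=+\infty$ if $h(T)=+\infty$. Let $B'$ be i.i.d. with
law $p'$ and independent of $Q$, and put $R=(B',Q)$. This process is
ergodic and $h(R)=H(p')+h(Q)>0$. By Theorem \ref{split}, applied to
an i.i.d. process with law $p\times p'$, the automorphism $T$ is
isomorphic to the direct product of the Bernoulli shift with law $p$
and the shift of $R$.

Theorem \ref{product} now gives an exhaustive $\cF$ with innovation
$p$ and $\cF_{-\infty}=\cT_R$. By Lemma \ref{tail} and Theorem
\ref{classical},
$$\cF_{-\infty}=\cT_Q\subseteq\Pi(T)\subseteq\cF_{-\infty}.$$
So $\cF$ is extremal.

\medskip

\noindent{\bf Case 2.} $H(p)=h(T)<+\infty$.

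Take $Q$ from Theorem \ref{split} with $h(Q)<h(T)$, and take $B$
from Theorem \ref{full}. Then $T$ is isomorphic to the shift of
$(B,Q)$, so it has an exhaustive $\cF$ with innovation $p$. Let
$(P_n)$ be the process of innovations, and let $T'$ be the factor of
$T$ given by the invariant $\sigma$-algebra $\cF_{-\infty}$. Since
$P_1$ is independent of
$\cF_0\supseteq\langle P_{\le0}\rangle\vee\cF_{-\infty}$, the
addition formula for entropy gives
$$h(T)\ge h(T')+H\big(P_1\,\big|\,\langle P_{\le0}\rangle\vee
\cF_{-\infty}\big)=h(T')+H(p).$$
Hence $h(T')=0$, that is, $\cF_{-\infty}\subseteq\Pi(T)$. The
reverse inclusion is Theorem \ref{classical} (1).
\end{proof}

\begin{cor}\label{values}
Let $T$ be an ergodic automorphism with $h(T)>0$. Then
$$\{H(\cF_1|\cF_0):\cF\text{ is extremal}\}=(0,h(T)].$$
In particular, a K-automorphism has K-partitions with every
conditional entropy in $(0,h(T)]$.
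\end{cor}
\begin{proof}
Each $t\in(0,h(T)]$ equals $H(p)$ for some $p$, so it is attained by
Theorem \ref{main}. Larger values are excluded by Theorem
\ref{classical} (1). If $\cF$ is extremal and $H(\cF_1|\cF_0)=0$,
then all the $\cF_n$ coincide. This gives $\Pi(T)=\cB$, which
contradicts $h(T)>0$.
\end{proof}

Finally we restate the theorem for non-invertible maps. A measure
preserving map $E$ of a Lebesgue space $(Z,\mathcal Z,\lambda)$ is
{\it exact} if $\bigcap_{n\ge0}E^{-n}\mathcal Z$ is trivial. It is a
{\it $p$-endomorphism} if
$\mathcal Z=E^{-1}\mathcal Z\vee\langle P\rangle$ for some $P$ of
law $p$ independent of $E^{-1}\mathcal Z$. Equivalently, the
preimages of almost every point have conditional probabilities $p$.
When $p=(\frac1k,\dots,\frac1k)$ the map is called {\it uniformly
$k$-to-one}.

\begin{cor}\label{endo}
Let $T$ be a K-automorphism and $H(p)>0$. Then $T$ is the natural
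extension of an exact $p$-endomorphism if and only if
$H(p)\le h(T)$. In particular, for $k\ge2$, it is the natural
extension of an exact uniformly $k$-to-one endomorphism if and only
if $h(T)\ge\log k$.
\end{cor}
\begin{proof}
A $p$-endomorphism has the one-sided Bernoulli shift with law $p$ as
a factor, so the condition is necessary. Conversely, apply Theorem
\ref{main} to $T^{-1}$. We obtain $\cF$ such that
$\cF=T^{-1}\cF\vee\langle P\rangle$, where $P$ has law $p$ and is
independent of $T^{-1}\cF$, such that $\bigcap_nT^{-n}\cF$ is
trivial, and such that $\bigvee_nT^n\cF=\cB$. So $T$ induces an
exact $p$-endomorphism on the quotient of $X$ by $\cF$, and $T$ is
its natural extension.
\end{proof}

\end{document}
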